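\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\ve}{\mathbf{e}_3}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
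\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Schwarzschild's criterion and the incompressible limit\\ of a strongly stratified heat conducting fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional Navier--Stokes--Fourier system between no-slip plates of different temperatures, at small and equal Mach and Froude numbers. If the entropy of the underlying hydrostatic column increases with height, ill-prepared data of any size generate strong solutions on any prescribed time interval, and these converge to a layered flow of Majda's type. If the entropy of a conduction state decreases somewhere, that state is unstable and the limit fails even for well-prepared data. For a perfect gas heated from below, the adiabatic temperature gradient is the sharp threshold between instability and global regularity with exponential decay.
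\end{abstract}

\section{Introduction}

Let a viscous and heat conducting fluid fill the layer
\[
\Omega=\TT\times(0,1),\qquad \TT=(\mathbb R/2\mathbb Z)^2,\qquad x=(x_h,z).
\]
Its density $\vr$, temperature $\vt$ and velocity $\vu$ solve the scaled \emph{Navier--Stokes--Fourier (NSF) system}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\vr(\partial_t\vu+\vu\cdot\nabla\vu)+\frac1{\ep^2}\nabla p(\vr,\vt)&=\Div\mathbb S-\frac{g}{\ep^2}\vr\,\ve,\label{i2}\\
\vr\vt(\partial_t+\vu\cdot\nabla)s(\vr,\vt)-\Div(\kappa(\vt)\nabla\vt)&=\ep^2\,\mathbb S:\nabla\vu,\label{i3}\\
\vu|_{\partial\Omega}=0,\qquad \vt|_{z=0}=\Theta_{\rm bott},\qquad \vt|_{z=1}&=\Theta_{\rm up}.\label{i4}
\end{align}
Here $g>0$ and
\[
\mathbb S=\mu(\vt)\Big(\nabla\vu+\nabla^t\vu-\tfrac23\Div\vu\,\mathbb I\Big)+\mu_b(\vt)\Div\vu\,\mathbb I .
\]
The plate temperatures are independent of $x_h$ and $\ep$. The Mach and Froude numbers equal $\ep$, so a temperature difference of order one corresponds to a Rayleigh number of order $\ep^{-2}$. We ask for which temperature profiles the limit $\ep\to0$ exists, and whether the flow remains regular.

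\subsection{Asymptotic limit}

Suppose that $(\vr,\vt,\vu)$ approaches $(r,\Theta,[\vU,w])$. The singular terms in \eqref{i2} force $r$ and $\Theta$ to be functions of $(t,z)$. Set
\begin{equation}\label{N}
N=\partial_z\big[s(r,\Theta)\big].
\end{equation}
If $N\ne0$, equation \eqref{i3} shows that $w$ is a function of $(t,z)$ as well. We arrive at
\begin{equation}\label{col}
\partial_tr+\partial_z(rw)=0,\quad \partial_zp(r,\Theta)=-gr,\quad
r\Theta(\partial_t+w\partial_z)s(r,\Theta)=\partial_z(\kappa(\Theta)\partial_z\Theta),
\end{equation}
with $w=0$ and $\Theta=\Theta_{\rm bott},\Theta_{\rm up}$ on the plates. A smooth solution of \eqref{col} with $r,\Theta>0$ will be called a \emph{column}. A time independent column has $w=0$. It solves \eqref{i1}--\eqref{i4} for every $\ep$ and is called a \emph{conduction state}. The horizontal velocity satisfies
\begin{equation}\label{maj}
\Div_h\vU=0,\quad r(\partial_t\vU+\vU\cdot\nabla_h\vU+w\partial_z\vU)+\nabla_h\Pi=\Div(\mu(\Theta)\nabla\vU),\quad \vU|_{\partial\Omega}=0 .
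\end{equation}
This is Majda's ``stack-of-pancakes'' model \cite[Chapter 6]{Maj}, with layers carried vertically by the column.

Basari\'c, Bella, Feireisl, Oschmann and Titi \cite{BBFOT} justified \eqref{maj} for weak solutions with well-prepared data when $\Theta$ is constant, in particular $\Theta_{\rm bott}=\Theta_{\rm up}$. They also proved global regularity for the target system. Inviscid flows were considered by Bruell and Feireisl \cite{BF}. For barotropic fluids the limit is the anelastic system, see Masmoudi \cite{Mas} and Ou and Wang \cite{OW}. Without gravity, uniform bounds on strong solutions with ill-prepared data are available in domains without boundary \cite{Ala} and under slip conditions \cite{MRS,Sun}. For no-slip walls, see \cite{MSWZ} on barotropic flows with vanishing vertical viscosity and \cite{GJJO} on heat conducting flows with well-prepared data.

The inequality $N>0$ is \emph{Schwarzschild's criterion} \cite{Sch}. It governs the linear stability of ideal fluids \cite{Leb} and of viscous fluids without heat conduction; see Jiang \cite{Jia}, who also proves nonlinear instability for the latter. Heat conduction is an additional difficulty, since it can feed oscillations in a layer with $N>0$, cf.~Jones \cite{Jon}. The results known to us on the nonlinear B\'enard problem for \eqref{i1}--\eqref{i4} concern small temperature differences and weak gravity \cite{VZ,FLS}, or a nearly Boussinesq regime \cite{NPT}. We show that, for small $\ep$, the sign of $N$ decides the singular limit for the full system, with no smallness of the temperature difference or of the velocity.

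\subsection{The strategy of the proof}

The linearized problem has two natural energies. The relative energy used in \cite{BBFOT} is dissipated by heat conduction, but its balance contains a term of order $\ep^{-1}\partial_z\Theta$. The energy of acoustic and gravity waves has no singular term, but its heat flux has no sign, either in the bulk or on the plates.

We split each horizontal Fourier mode $k$ at the time frequency $|k|/\ep$. The fast part has a bounded vertical displacement, which lets us correct the first energy as in the classical Lagrangian variational principle \cite{Leb}. The pressure of the slow part is small in terms of the fast part, which makes the second energy usable. The resulting estimate, Proposition \ref{PA}, is the main new ingredient.

The remaining tools are adapted from earlier work. We use conormal derivatives as in \cite{MRS}, and we recover the density gradient by the method of Matsumura and Nishida \cite{MN}. Damping of waves by Dirichlet conditions goes back to Desjardins et al.~\cite{DGLM}. Deducing global regularity from a regular limit system is familiar from rotating fluids \cite{BMN}.

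Sections \ref{P} and \ref{S} treat the primitive and target systems, and Section \ref{M} contains the main results. Uniform bounds are derived in Section \ref{B} and the limit is performed in Section \ref{C}. Global existence and instability are proved in Sections \ref{G} and \ref{I}.

\section{Strong solutions to the primitive NSF system}\label{P}

\subsection{Constitutive relations}

The functions $p,e,s,\mu,\mu_b,\kappa$ are smooth for $\vr,\vt>0$ and satisfy
\begin{equation}\label{hyp}
\vt Ds=De+pD(1/\vr),\qquad p_\vr>0,\quad p_\vt>0,\quad e_\vt>0,\qquad \mu,\kappa>0,\quad \mu_b\ge0 .
\end{equation}
In particular, $s_\vr=-p_\vt/\vr^2$ and $s_\vt>0$. We fix a column on a compact time interval and evaluate all coefficients at $(r,\Theta)$. The functions
\[
c^2=p_\vr+\frac{p_\vt^2}{r^2s_\vt},\qquad \alpha=\frac{p_\vt}{r^2s_\vt c^2},\qquad \beta=\frac{p_\vr}{s_\vt c^2},\qquad \chi=\frac{\kappa}{\Theta},\qquad \nu=\frac\mu3+\mu_b
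\]
are positive. Constants $C$ may depend on the column, but not on $\ep\in(0,1]$ unless indicated.

\subsection{Equations for the perturbation}

Write
\[
\vr=r+\ep a,\qquad \vu=w\ve+\vv,\qquad \vt=\Theta+\ep\tau,\qquad W=(a,\vv,\tau),\qquad V=(\vv,\tau).
\]
The linearized pressure and entropy are $q=p_\vr a+p_\vt\tau$ and $\sigma=s_\vr a+s_\vt\tau$. Inverting these relations, and using \eqref{col}, we get
\begin{equation}\label{thermo}
a=\frac q{c^2}-r^2\alpha\sigma,\quad \tau=\alpha q+\beta\sigma,\qquad
\partial_zr=-\frac{gr}{c^2}-r^2\alpha N,\quad \partial_z\Theta=\beta N-gr\alpha .
\end{equation}
Solve \eqref{i1}--\eqref{i3} for $\partial_t(\vr,\vu,\vt)$ and subtract \eqref{col}. This gives
\begin{equation}\label{sys}
\partial_tW+\frac1\ep LW-\cA W=F,\qquad V|_{\partial\Omega}=0,
\end{equation}
where, with $\cD\vv=\mu\Delta\vv+\nu\nabla\Div\vv$,
\[
LW=\Big(\Div(r\vv),\ \frac{\nabla q+ga\ve}{r},\ v_3\partial_z\Theta+\frac{p_\vt}{rs_\vt}\Div\vv\Big),\qquad
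\cA W=\Big(0,\ \frac{\cD\vv}{r},\ \frac{\chi\Delta\tau}{rs_\vt}\Big).
\]
The first component of $F=(F_a,F_{\vv},F_\tau)$ is $F_a=-\Div(a\vu)$. By Taylor's formula, all components are sums of terms of the types
\begin{equation}\label{types}
f,\quad fW,\quad f\nabla W,\quad fWW,\quad fW\nabla W,\quad \ep fW\nabla^2V,\quad \ep f\nabla V\nabla V,
\end{equation}
with smooth coefficients $f=f(\ep,t,z,\ep W)$. The first type is absent for a conduction state. We set $\iota=0$ in that case and $\iota=1$ otherwise.

\subsection{Function spaces}

The symbol $\|\cdot\|$ denotes the norm of $L^2(\Omega)$, and $L^pL^2$ stands for $L^p(0,T;L^2(\Omega))$. We use the commuting vector fields
\[
Z_1=\partial_{x_1},\qquad Z_2=\partial_{x_2},\qquad Z_3=\omega\partial_z,\qquad \frac1{\omega(z)}=\frac1\ep+\frac1{z(1-z)},
\]
and the norms
\begin{align*}
[W]_T&=\|(W,\ep\nabla W)\|_{L^\infty L^2}+\|(\nabla W,\ep\partial_tW,\ep\nabla^2V)\|_{L^2L^2},\\
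\|W\|_{X(0,T)}&=\sum_{|I|\le3}[Z^IW]_T,\qquad \|W\|_Y=\sum_{|I|\le3}\|(Z^IW,\ep\nabla Z^IW)\| .
\end{align*}
Observe that $\|W\|_Y\le C\|W\|_{H^4(\Omega)}$.

\begin{Definition}[\bf Strong solution]
Data $W_0$ are \emph{admissible} if $\|W_0\|_Y<\infty$, $V_0|_{\partial\Omega}=0$ and $\int_\Omega a_0=0$. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{sys} with $W(0)=W_0$ and $\|W\|_{X(0,T)}<\infty$, for which $\vr$ and $\vt$ are bounded away from zero.
\end{Definition}

The integral condition means that the fluid and the column have the same mass. It is preserved in time.

Write $J<I$ if $J_1=I_1$, $J_2=I_2$ and $J_3<I_3$. Since $|\partial_z^j\omega|\le C_j\ep^{1-j}$, we have
\begin{equation}\label{comm}
[Z^I,\partial_z]=\sum_{J<I}c_{IJ}(z)\,\partial_zZ^J,\qquad |\partial_z^jc_{IJ}|\le C_j\ep^{-j}.
\end{equation}
Thus exchanging $Z^I$ and $\nabla$ in the above definitions gives uniformly equivalent norms. Next, put
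\[
|f|_*(z)=\sum_{|I|\le3}\|Z^If(\cdot,z)\|_{L^2(\TT)},\qquad \|f\|_*=\big\||f|_*\big\|_{L^2(0,1)},\qquad \|f\|_{\infty,*}=\sup_z|f|_* .
\]
We have $H^i(\TT)\cdot H^j(\TT)\subset L^2(\TT)$ whenever $i,j\ge0$ and $i+j\ge2$. Together with the Sobolev inequality in $z$, this gives
\begin{equation}\label{alg}
|f_1f_2|_*\le C|f_1|_*|f_2|_*,\qquad \|f\|_{L^\infty}^2\le C\|f\|^2_{\infty,*}\le C\|f\|_*(\|f\|_*+\|\partial_zf\|_*).
\end{equation}

\subsection{Nonlinear terms and local solvability}

\begin{Lemma}\label{Lnl}
There is $\delta_0>0$ with the following property. Let $T\le1$, $V|_{\partial\Omega}=0$ and $A=\|W\|_{X(0,T)}\le\delta_0\ep^{-1/2}$. For $|I|\le3$ put $G^I=Z^I(a\Div\vu)+[Z^I,\vu\cdot\nabla]a$. Then
\begin{align}
\|Z^IF\|_{L^{4/3}L^2}+\ep^{1/2}\|Z^IF\|_{L^2L^2}+\ep^{3/2}\|\nabla G^I\|_{L^2L^2}&\le C(\iota+A+A^2),\label{nl1}\\
\ep^2\int_0^T(1+\|\nabla\vu\|_{L^\infty})\|\nabla Z^Ia\|^2\dt&\le C\ep^{1/2}(A^2+A^3).\label{nl2}
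\end{align}
\end{Lemma}

\begin{proof}
By \eqref{alg} and interpolation, the quantities
\begin{equation}\label{nl3}
\|W\|_{\infty,*},\ \ep^{1/2}\|\nabla W\|_*\ \text{ in }L^4(0,T),\quad \ep^{1/2}\|W\|_{\infty,*}\ \text{ in }L^\infty(0,T),\quad \ep^{1/2}\|\nabla V\|_{\infty,*}\ \text{ in }L^2(0,T)
\end{equation}
are bounded by $CA$. In particular $\ep W$ is uniformly small, and the coefficients in \eqref{types} satisfy $\|f\|_{\infty,*}\le C$. The bounds on $F$, and \eqref{nl2}, now follow from \eqref{alg} and H\"older's inequality in time.

To estimate $G^I$, write $\vu\cdot\nabla=\sum_ju^jZ_j$ with $(u^1,u^2,u^3)=(u_1,u_2,u_3/\omega)$. The commutator is a combination of the products $Z^Ju^j\,Z_jZ^{I-J}a$ with $J\ne0$. If the gradient falls on the second factor, the two factors have $3-|J|$ and $2-|I|+|J|$ horizontal derivatives in $L^2(\TT)$. Their product is then bounded in $L^2(\TT)$ by $C\omega^{-1}|\vu|_*|\nabla a|_*$. If the gradient falls on the first factor, we use $Z_3=\omega\partial_z$ and obtain the bound $C(|\nabla\vu|_*+\omega^{-1}|\vu|_*)|\nabla a|_*$. As $Z^J\vu$ vanishes on the plates, it follows that
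\begin{equation}\label{nl4}
\|\nabla G^I\|\le C\big(\ep^{-1}\|\vu\|_{\infty,*}+\|\nabla\vu\|_{\infty,*}\big)\|\nabla a\|_*+C\|a\|_{\infty,*}\|\nabla^2\vu\|_* .
\end{equation}
We conclude by \eqref{nl3}.
\end{proof}

\begin{Lemma}\label{Lloc}
There are $K,\delta_1>0$ such that, if $1\le R\le\delta_1\ep^{-1/2}$, admissible data with $\|W_0\|_Y\le R$ generate a strong solution on an interval of length $T'=T'(\ep,R)$, with $\|W\|_{X(0,T')}\le KR$. Strong solutions are unique.
\end{Lemma}

\begin{proof}
The functions $\widetilde W$ that take the given initial and boundary values and satisfy $\|\widetilde W\|_{X(0,T')}\le KR$ form a convex compact subset of $C([0,T'];L^2)$. Given $\widetilde W$, let $a$ solve the continuity equation with velocity $\widetilde\vu$. Let $V$ solve the last four equations of \eqref{sys}, with $F$ and $LW$ evaluated at $\widetilde W$.

The field $\widetilde\vu$ belongs to $L^2(0,T';W^{1,\infty})$ and vanishes on the plates. Hence the $L^2$ estimate for transport equations, \eqref{nl4} and Gr\"onwall's lemma bound the $X$-norm of $a$ by $CR$, provided $T'$ is small in terms of $\ep$ and $KR$. For $T'\le\ep^2$, the maximal $L^2$ regularity of the Lam\'e and heat operators and \eqref{nl1} give
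\[
\|V\|_{X(0,T')}\le C\big(R+\ep^{1/2}K^2R^2+\ep^{-1}\sqrt{T'}KR\big).
\]
Here the derivatives $Z^I$ are treated by induction on $I_3$ using \eqref{comm}. They are justified by difference quotients along the flows of the $Z_j$, which preserve $\Omega$. Choosing $K$, $\delta_1$ and $T'$ in this order, we obtain a self-map. It is continuous, since the linear problems are uniquely solvable and the derivatives of highest order enter $F$ linearly. Schauder's theorem yields a solution.

Let $W_1$ be a strong solution, and let $W_2$ solve the system with a residual $\mathcal R$. We test the difference of the equations by $W_1-W_2$, integrate the viscous, heat and pressure terms by parts, and use
\[
\|f_1f_2\|\le C\|f_1\|^{1/2}\|f_1\|_{H^1}^{1/2}\|f_2\|_* .
\]
Absorbing $\nabla(V_1-V_2)$ by the dissipation, we find
\begin{equation}\label{diff}
\ddt\|W_1-W_2\|_r^2\le C_\ep\big(1+\|\nabla^2V_1\|_*^2+\|\nabla^2V_2\|_*^2\big)\|W_1-W_2\|_r^2+\|\mathcal R\|^2 ,
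\end{equation}
where $\|W\|_r^2=\|a\|^2+\|\sqrt r\,V\|^2$. The constant depends on $\ep$, on $\sup_t\|W_j\|_Y$ and on the lower bounds for the densities and temperatures. Uniqueness follows.
\end{proof}

\section{Strong solutions to the target system}\label{S}

\subsection{The layered flow}

Let $\cH=L^2(0,1;H^3(\TT))$. The next statement is a variant of \cite[Theorem 3.1]{BBFOT}.

\begin{Proposition}\label{Pmaj}
Let $\vU_0\in\cH$ and $\Div_h\vU_0=0$. Then \eqref{maj} has a unique solution with $\vU(0)=\vU_0$ in the class $\vU\in C([0,T];L^2)\cap L^\infty(0,T;\cH)$, $\nabla\vU\in L^2(0,T;\cH)$. It satisfies
\begin{equation}\label{majb}
\|\vU(t)\|_\cH\le C\exp\big(C\|\vU_0\|_\cH^2-t/C\big)\|\vU_0\|_\cH .
\end{equation}
For a conduction state, $C$ is independent of $T$.
\end{Proposition}

\begin{proof}
Test \eqref{maj} by $\vU-\Delta_h\vU$. In view of \eqref{col} and the identity $\int_{\TT}(\vU\cdot\nabla_h\vU)\cdot\Delta_h\vU=0$, we get $\|(\nabla\vU,\nabla\nabla_h\vU)\|_{L^2L^2}\le C\|\vU_0\|_\cH$. This bounds $\vU$ in $L^2(0,T;L^\infty)$, because
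\[
\|\vU\|_{L^\infty}^2\le C\sup_z\|\vU\|_{H^{3/2}(\TT)}^2\le C\|\vU\|_{L^2(0,1;H^2(\TT))}\|\partial_z\vU\|_{L^2(0,1;H^1(\TT))}.
\]
The product estimate in $H^3(\TT)$, applied to $\vU\otimes\vU$, gives
\[
\ddt\|\sqrt r\,\vU\|_\cH^2+C^{-1}\|\nabla\vU\|_\cH^2\le C\|\vU\|^2_{L^\infty}\|\vU\|^2_\cH .
\]
The inequalities of Poincar\'e and Gr\"onwall imply \eqref{majb}. The same bounds hold for horizontal Fourier truncations, which proves existence. The $L^2$ estimate for a difference of solutions proves uniqueness.
\end{proof}

\subsection{Perturbations of the column}

For functions $a,\tau$ of $z$ with $\int_0^1a=0$, we introduce the vertical displacement and the Lagrangian entropy perturbation,
\begin{equation}\label{xi}
\xi=-\frac1r\int_0^za,\qquad \eta=\sigma+N\xi .
\end{equation}
Note that $\xi\in H^1_0(0,1)$. The hydrostatic balance $\partial_zq=-ga$ means that $q=gr\xi+P$ with $P$ independent of $z$. Then \eqref{thermo} yields
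\begin{equation}\label{rec}
\partial_z\xi=r\alpha\eta-\frac P{rc^2},\qquad P\int_0^1\frac1{rc^2}=\int_0^1r\alpha\eta,\qquad y:=\tau+\xi\partial_z\Theta=\beta\eta+\alpha P .
\end{equation}
Thus $(a,\tau)$ is a bounded linear function of $\eta\in L^2(0,1)$, and $\|\xi\|_{H^1}\le C\|\eta\|$. The map $\eta\mapsto ry$ is symmetric and positive, since
\begin{equation}\label{pos}
\int_0^1r\eta\bar y=\int_0^1r\beta|\eta|^2+|P|^2\int_0^1\frac1{rc^2}.
\end{equation}
In these variables the linearization of \eqref{col} reads
\begin{equation}\label{lcol}
\partial_t\eta=\frac\chi r\partial_z^2\tau+\mathcal B(a,\tau),\qquad \tau|_{z=0,1}=0,
\end{equation}
where $\mathcal B$ is linear and $\|\mathcal B(a,\tau)\|\le C\|(a,\tau)\|_{H^1}$. For a conduction state it is $r\Theta\partial_t\eta=\partial_z^2(\kappa\tau)$.

\begin{Definition}
A conduction state is \emph{vertically stable} if the problem
\begin{equation}\label{eig}
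\lambda r\Theta\eta=\partial_z^2(\kappa\tau),\qquad \tau|_{z=0,1}=0,
\end{equation}
with $\tau$ determined by \eqref{rec}, has no solution $\eta\ne0$ with $\re\lambda\ge0$.
\end{Definition}

This is a one-dimensional condition which does not involve $\ep$.

\begin{Lemma}\label{Lcol}
A solution of \eqref{rec}, \eqref{lcol} with $\eta\in L^\infty L^2$ and $\tau\in L^2(0,T;H^1_0)$ belongs to $C([0,T];L^2)$ and satisfies $\|\eta(t)\|\le Ce^{Ct}\|\eta(0)\|$. For a vertically stable conduction state, $\|\eta(t)\|\le Ce^{-t/C}\|\eta(0)\|$.
\end{Lemma}

\begin{proof}
We have $ry\in L^2(0,T;H^1_0)$ and $\partial_t\eta\in L^2(0,T;H^{-1})$. Moreover $\|(a,\tau)\|_{H^1}\le C(\|\partial_zy\|+\|\eta\|)$. By symmetry we may test \eqref{lcol} by $ry$. This gives continuity in time and
\[
\ddt\int_0^1r\eta y+C^{-1}\|\partial_zy\|^2\le C\|\eta\|^2 .
\]
For a conduction state, the generator is therefore defined by a form satisfying G\aa rding's inequality for the scalar product \eqref{pos}. It is sectorial with compact resolvent, so its eigenvalues determine the decay.
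\end{proof}

\begin{Lemma}\label{Lvs}
A conduction state is vertically stable in each of the following cases:
\begin{itemize}
\item[(i)] $|\Theta_{\rm bott}-\Theta_{\rm up}|$ is small in terms of the upper and lower bounds for the coefficients;
\item[(ii)] $p=\vr\vt$ and $e=c_v\vt$ with $c_v\ge1$, $\kappa$ is constant, and $0\le\Theta_{\rm bott}-\Theta_{\rm up}<g/c_p$, where $c_p=c_v+1$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The flux $j=\kappa\partial_z\Theta$ is constant and $\kappa\tau=\kappa y-j\xi$. Testing \eqref{eig} by $\bar y/\Theta$ gives
\[
\lambda\int r\eta\bar y=-\int\chi|\partial_zy|^2+O\big(|j|\,\|\partial_zy\|^2\big).
\]
Hence $\re\lambda<0$ for small $j$.

(ii) Put $\ell=\Theta_{\rm bott}-\Theta_{\rm up}$ and $p_0=r\Theta$, and write $'=\partial_z$. Then $\Theta'=-\ell$, and \eqref{rec} becomes
\[
r\Theta\eta=c_pp_0\xi'+c_vP,\qquad \tau=\Theta\xi'+\ell\xi+P/r .
\]
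Testing \eqref{eig} by $\bar\tau$ gives $\lambda Q=-\kappa\int|\tau'|^2$, where $Q=\int r\Theta\eta\bar\tau$. It suffices to show that $\re Q>0$. Set $m_1^2=\int r|\xi|^2$ and $m_2^2=|P|^2\int r^{-1}$. As $p_0'=-gr$, we have
\[
\re\int p_0\xi'\bar\xi=\frac g2m_1^2,\qquad\text{and hence}\qquad \int p_0\Theta|\xi'|^2\ge\frac{g^2}4m_1^2
\]
by the Cauchy--Schwarz inequality. Also $\int\Theta\xi'=\ell\int\xi$. Therefore
\begin{align*}
\re Q&=c_p\int p_0\Theta|\xi'|^2+\frac{c_p\ell g}2m_1^2+(3c_p-2)\ell\re\Big(\bar P\int\xi\Big)+c_vm_2^2\\
&\ge\frac{c_pg(g+2\ell)}4m_1^2-(3c_p-2)\ell m_1m_2+c_vm_2^2 .
\end{align*}
This form is positive definite if $(3c_p-2)^2\ell^2<c_pc_vg(g+2\ell)$. The last inequality follows from $g>c_p\ell$ and $c_p\ge2$, since
\[
c_p^2(c_p-1)(c_p+2)-(3c_p-2)^2=(c_p-2)(c_p^3+3c_p^2-5c_p+2)\ge0 .\qedhere
\]
\end{proof}

\section{Main results}\label{M}

Hypothesis \eqref{hyp} is assumed throughout. We denote by $\mathbb P_h$ the Leray projection on $\TT$, applied for each $z$.

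\begin{mdframed}
\begin{Theorem}[\bf Singular limit]\label{T1}
Let $(r,\Theta,w)$ be a column on $[0,T]$ with $N>0$ in $[0,T]\times[0,1]$. For every $R>0$ there are $\ep_0,C>0$ such that, for $\ep\le\ep_0$, admissible data with $\|W_{0,\ep}\|_Y\le R$ generate a unique strong solution on $[0,T]$, and
\[
\|W_\ep\|_{X(0,T)}\le C .
\]
In particular, $\|(\vr_\ep-r,\vt_\ep-\Theta)\|_{L^\infty L^2}\le C\ep$.

If $\mathbb P_h[(\vv_{0,\ep})_h]\to\vU_0$ weakly in $L^2$, and $\vU$ is the corresponding solution of \eqref{maj}, then
\begin{equation}\label{conv}
\sup_{t_0\le t\le T}\big\|\vu_\ep(t)-[\vU,w](t)\big\|\to0\quad\text{as }\ep\to0,\ \text{ for every }t_0>0 .
\end{equation}
One may take $t_0=0$ for well-prepared data, meaning $W_{0,\ep}\to(0,[\vU_0,0],0)$ in $L^2$.
\end{Theorem}
\end{mdframed}

\begin{mdframed}
\begin{Theorem}[\bf Global existence and stability]\label{T2}
Consider a vertically stable conduction state with $N>0$ in $[0,1]$. For every $R>0$ there are $\ep_0,C>0$ such that, for $\ep\le\ep_0$, admissible data with $\|W_0\|_Y\le R$ generate a global strong solution, and
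\[
\|W(t)\|_Y\le Ce^{-t/C}\|W_0\|_Y\quad\text{for all }t\ge0 .
\]
Moreover, \eqref{conv} holds with $T=\infty$.
\end{Theorem}
\end{mdframed}

\begin{mdframed}
\begin{Theorem}[\bf Instability]\label{T3}
Consider a conduction state with $N<0$ at some point. There is $\gamma>0$ such that the following holds for all small $\ep$.
\begin{itemize}
\item[(i)] The linearized NSF system has an eigenvalue with real part at least $\gamma/\ep$.
\item[(ii)] There is $\delta_\ep>0$ such that some solutions with admissible data of arbitrarily small $Y$-norm leave the ball $\|W\|_Y\le\delta_\ep$.
\item[(iii)] There are admissible data with $\|W_{0,\ep}\|_Y\le\ep^\gamma$ whose strong solution exists up to a time $t_\ep\le C\ep|\log\ep|$ and satisfies $\|\vu_\ep(t_\ep)\cdot\ve\|\ge\ep^{-\gamma}$.
\end{itemize}
\end{Theorem}
\end{mdframed}

The data in (iii) are well prepared with $\vU_0=0$. So both the uniform bound of Theorem \ref{T1} and the convergence \eqref{conv} with $t_0=0$ fail. For a perfect gas we have $\Theta N=g+c_p\partial_z\Theta$, and Lemma \ref{Lvs} gives the following dichotomy.

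\begin{Corollary}[\bf Sharp threshold]
Let $p=\vr\vt$ and $e=c_v\vt$, with adiabatic exponent $c_p/c_v\in(1,2]$. Let $\kappa$ be constant and $\Theta_{\rm bott}\ge\Theta_{\rm up}>0$. Then every conduction state satisfies the conclusions of Theorem \ref{T2} if $\Theta_{\rm bott}-\Theta_{\rm up}<g/c_p$, and those of Theorem \ref{T3} if $\Theta_{\rm bott}-\Theta_{\rm up}>g/c_p$.
\end{Corollary}

\begin{Remark}
Any admissible family bounded in $H^4(\Omega)$ is allowed in Theorems \ref{T1} and \ref{T2}. The velocity may be large and fully three-dimensional, and it may carry acoustic and gravity waves of order one. By \eqref{thermo} and Lemma \ref{Lvs}(i), Theorem \ref{T2} covers the isothermal states of every fluid satisfying \eqref{hyp}. We do not treat weak solutions or the borderline case $\min N=0$. The number $\ep_0$ is obtained by compactness.
\end{Remark}

\section{Uniform bounds}\label{B}

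In Sections \ref{Be}--\ref{Bh}, $W$ is a possibly complex solution of \eqref{sys} with a \emph{given} right-hand side $F$, and $[W]_T<\infty$ for some $T\le1$. The constants do not depend on the initial time, which we take to be zero.

\subsection{Energy identities}\label{Be}

In the variables $(q,\vv,\sigma)$, system \eqref{sys} reads
\begin{align}
\frac{\partial_tq}{rc^2}+\frac1\ep\Big(\Div\vv-\frac g{c^2}v_3\Big)&=\alpha\chi\Delta\tau+O(|F|+|W|),\label{eq}\\
r\partial_t\vv+\frac1\ep\Big(\nabla q+\frac g{c^2}q\ve-gr^2\alpha\sigma\ve\Big)&=\cD\vv+rF_{\vv},\label{ev}\\
r\partial_t\sigma+\frac1\ep rNv_3&=\chi\Delta\tau+O(|F|+|W|).\label{es}
\end{align}
For a smooth weight $b=b(t,z)>0$, set
\[
E_b=\frac12\int_\Omega\Big(\frac{|q|^2}{rc^2}+r|\vv|^2+rb|\sigma|^2\Big).
\]
We test by $(\bar q,\bar\vv,b\bar\sigma)$ and use $\alpha q+b\sigma=\frac b\beta\tau+\alpha(1-\frac b\beta)q$. This gives
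\begin{multline}\label{en}
\ddt E_b+C^{-1}\|\nabla V\|^2+\frac1\ep\re\int_\Omega r(bN-gr\alpha)\sigma\bar v_3\\
\le\re\int_\Omega\chi\alpha\Big(1-\frac b\beta\Big)\bar q\Delta\tau+C\|W\|(\|W\|+\|F\|).
\end{multline}
For $b=\beta$, the integral on the right vanishes, $bN-gr\alpha=\partial_z\Theta$, and
\begin{equation}\label{Ebeta}
E_\beta=\frac12\int_\Omega\Big(\frac{p_\vr}r|a|^2+r|\vv|^2+rs_\vt|\tau|^2\Big).
\end{equation}
If $N>0$, we may instead take $b=gr\alpha/N$, which removes the singular term.

\subsection{The basic estimate}

\begin{Proposition}\label{PA}
Let $N>0$. For each $\delta>0$ there are $C_\delta,T_\delta>0$, independent of $\ep$, such that for $T\le T_\delta$
\[
\|W\|_{L^\infty L^2}+\|\nabla V\|_{L^2L^2}\le C_\delta\big(\|W_0\|+\|F\|_{L^1L^2}\big)+\delta[W]_T .
\]
\end{Proposition}

\begin{proof}
The coefficients do not depend on $x_h$, so we first assume that $W$ is a single Fourier mode with wave vector $k\in\pi\mathbb Z^2$. All constants will be independent of $k$. Put $d(t)=\|W\|_{H^1}+\ep\|\nabla^2V\|$ and
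\[
\cM=\|W\|_{L^\infty L^2}+\|F\|_{L^1L^2}+\|d\|_{L^2(0,T)},\qquad \cJ=\|W_0\|+\|F\|_{L^1L^2}+T^{1/2}\cM .
\]
Then $\cJ\le2\cM$. For $k\ne0$ we write $v_\parallel=\vv_h\cdot k/|k|$.

\medskip\noindent{\bf Step 1: Splitting.}
With $\Lambda=|k|/\ep$, define the slow and fast parts
\[
W^s(t)=\int_0^t\Lambda e^{-\Lambda(t-t')}W(t')\dt',\qquad W^f=W-W^s,\qquad\text{so that}\quad \partial_tW^s=\Lambda W^f .
\]
For $k=0$ this means $W^s=0$. By Young's inequality, both parts are bounded by $C\cM$ in $L^\infty L^2\cap L^2H^1$. They solve \eqref{sys} with right-hand sides $F^s$ and $F^f=F-F^s$, where
\[
F^s(t)=\Lambda e^{-\Lambda t}W_0+\int_0^t\Lambda e^{-\Lambda(t-t')}\Big(F(t')+\big(\mathcal G(t)-\mathcal G(t')\big)W(t')\Big)\dt',\qquad \mathcal G=\frac1\ep L-\cA,
\]
for $k\ne0$, and $F^s=0$ for $k=0$. We have $\|(\mathcal G(t)-\mathcal G(t'))W(t')\|\le C\ep^{-1}(t-t')d(t')$, and $\ep\Lambda\ge1$ if $k\ne0$. Consequently,
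\begin{equation}\label{Fs}
\|F^s\|_{L^1L^2}+\|F^f\|_{L^1L^2}\le C\cJ,\qquad \|F^s\|_{L^\infty L^2}\le C\Lambda\cJ .
\end{equation}
For either part, the time integral of the last term in \eqref{en} is thus at most $C\cJ\cM$. The symbols $q^s,\sigma^s,q^f,\sigma^f$ denote the pressures and entropies of $W^s$ and $W^f$.

\medskip\noindent{\bf Step 2: The fast part.}
Set
\[
\xi=\frac1\ep\int_0^tv_3^f\dt',\qquad \eta=\sigma^f+N\xi .
\]
If $k\ne0$, then $\xi=v_3^s/|k|$, and the continuity equation for $W^s$ gives
\[
\partial_z(r\xi)=-a^f-irv^s_\parallel+\Lambda^{-1}F^s_a .
\]
If $k=0$, then $\partial_t(\partial_z(r\xi)+a)=F_a+\partial_z(\xi\partial_tr)$, and we apply Gr\"onwall's lemma. In both cases
\begin{equation}\label{xib}
\|\xi\|_{L^\infty H^1_0}\le C\cM .
\end{equation}
By \eqref{es}, $r\partial_t\eta=\chi\Delta\tau^f+O(|F^f|+|W^f|+|\xi|)$. Hence
\begin{equation}\label{etab}
\|\partial_t\eta\|_{L^1H^{-1}}+\|\eta\|_{L^\infty H^{-1}}\le C\cJ .
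\end{equation}
We use \eqref{en} with $b=\beta$. As $\ep^{-1}v_3^f=\partial_t\xi$, the singular term equals
\[
\ddt\re\int_\Omega r\partial_z\Theta\Big(\eta\bar\xi-\frac N2|\xi|^2\Big)-\re\int_\Omega r\partial_z\Theta\,\partial_t\eta\,\bar\xi+O(\cM^2).
\]
The time integrals of the last two terms are at most $C\cJ\cM$. The first term is added to the energy. By \eqref{thermo},
\[
\frac\beta2|\sigma^f|^2+\partial_z\Theta\re\Big(\eta\bar\xi-\frac N2|\xi|^2\Big)=\frac\beta2|\eta|^2+\frac{gr\alpha N}2|\xi|^2-gr\alpha\re(\eta\bar\xi).
\]
Since $N>0$, the first two terms on the right control $|\sigma^f|^2$. The third contributes at most $C\cJ\cM$, by \eqref{xib} and \eqref{etab}. We obtain
\begin{equation}\label{fast}
\cF^2:=\|W^f\|^2_{L^\infty L^2}+\|\nabla V^f\|^2_{L^2L^2}\le C\cJ\cM .
\end{equation}

\medskip\noindent{\bf Step 3: The slow pressure.}
Let now $k\ne0$. By \eqref{ev}, each of the two parts satisfies
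\begin{equation}\label{hor}
i\Lambda q=(\cD\vv+rF_{\vv}-r\partial_t\vv)_\parallel .
\end{equation}
Since $\partial_t\vv^s=\Lambda\vv^f$, this gives
\[
q^s=q_1+q_2,\qquad q_1=irv^f_\parallel,\qquad q_2=-i\Lambda^{-1}(\cD\vv^s+rF^s_{\vv})_\parallel .
\]
The term $q_1$ vanishes on the plates. The term $q_2$ satisfies $\|q_2\|\le C\cM$ and
\begin{equation}\label{q2}
\Lambda\Big|\int_\Omega\bar q_2\psi\Big|\le C\|\nabla\vv^s\|\|\psi\|_{H^1}+C\|F^s\|\|\psi\|\qquad\text{for }\psi\in H_0^1 .
\end{equation}
For $0<l\le1/4$, let $\phi=\min\{1,z/l,(1-z)/l\}$. Translating by $l$ in $z$ near the plates, we see that
\[
\|q^s\|^2\le C\int_\Omega\phi|q^s|^2+Cl^2\|\partial_zq^s\|^2 .
\]
We write $|q^s|^2=(\bar q_1+\bar q_2)q^s$ in the integral and apply \eqref{q2} with $\psi=\phi q^s$. By \eqref{Fs} and Young's inequality,
\[
\|q^s\|^2\le C\big(\cF^2+\cJ^2+l^2\|q^s\|_{H^1}^2+\Lambda^{-2}l^{-2}\|\nabla\vv^s\|^2\big).
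\]
From $\partial_tW^s=\Lambda W^f$ and $W^s(0)=0$ we also get
\[
\|W^s(t)\|_{H^1}^2\le C\Lambda\cM^2,\qquad \|\nabla\vv^s(t)\|^2\le C\Lambda\cM\cF .
\]
The choice $l^2=\theta/\Lambda$, with any $0<\theta\le1/16$, yields
\begin{equation}\label{qs}
\|q^s\|_{L^\infty L^2}^2\le C\big(\theta\cM^2+\theta^{-1}\cF\cM+\cJ\cM\big).
\end{equation}

\medskip\noindent{\bf Step 4: The slow part.}
We apply \eqref{en} to $W^s$ with $b=gr\alpha/N$. It remains to estimate
\[
\re\int_0^t\!\int_\Omega m(\bar q_1+\bar q_2)\chi\Delta\tau^s,\qquad m=\alpha\Big(1-\frac b\beta\Big).
\]
After an integration by parts, the contribution of $q_1$ is at most $C\cF\cM$. For $q_2$ we use \eqref{es} together with
\[
\frac1\ep v_3^s=\Lambda\xi,\qquad \partial_t\sigma^s=\frac\Lambda\beta(\tau^f-\alpha q^f)+O(|W^s|).
\]
This gives
\[
\chi\Delta\tau^s=\Lambda\psi-\frac{r\alpha}\beta\Lambda q^f+O(|F^s|+|W^s|),\qquad \psi=\frac r\beta\tau^f+rN\xi\in H^1_0 .
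\]
By \eqref{q2} and \eqref{xib}, the term $\Lambda\psi$ contributes at most $C(\cF+\cJ)\cM$. The remainder $O(|F^s|+|W^s|)$ contributes at most $C\cJ\cM$.

Finally, let $\widetilde m=mr\alpha/\beta$ and split $\bar q_2\Lambda q^f=\bar q^s\Lambda q^f-\bar q_1\Lambda q^f$. As $\Lambda q^f=\partial_tq^s+O(|W^s|)$, we have
\[
\Big|\re\int_0^t\!\int_\Omega\widetilde m\,\bar q^s\Lambda q^f\Big|\le C\|q^s\|^2_{L^\infty L^2}+CT\cM^2 .
\]
Relation \eqref{hor} for the fast part gives $\bar q_1\Lambda q^f=r\bar v^f_\parallel(r\partial_t\vv^f-\cD\vv^f-rF^f_{\vv})_\parallel$. Integrating by parts in $t$ and in $x$, we find
\[
\Big|\re\int_0^t\!\int_\Omega\widetilde m\,\bar q_1\Lambda q^f\Big|\le C(\cF^2+\cJ\cM).
\]

\medskip\noindent{\bf Step 5: Summation.}
Step 4, \eqref{fast}, \eqref{qs} and Young's inequality show that, for every $k$,
\[
\|W\|^2_{L^\infty L^2}+\|\nabla V\|^2_{L^2L^2}\le C\theta\cM^2+C_\theta\cJ^2 .
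\]
Take first $\theta$ and then $T$ small. The multiple of $\|W\|^2_{L^\infty L^2}$ on the right is absorbed. What remains is $C_\theta(\|W_0\|^2+\|F\|^2_{L^1L^2})+C\theta\|d\|^2_{L^2(0,T)}$. We sum over $k$, using Minkowski's inequality for $F$.
\end{proof}

\subsection{Higher derivatives}\label{Bh}

The next estimate does not depend on the sign of $N$.

\begin{Proposition}\label{PB}
Suppose that $F_a=G-\vu\cdot\nabla a$, where $\vu\in L^1(0,T;W^{1,\infty})$ is real and vanishes on $\partial\Omega$. Then $[W]_T\le CB$, where
\begin{multline*}
B=\|W\|_{L^\infty L^2}+\|\nabla V\|_{L^2L^2}+\ep\|\nabla W_0\|+\ep\|F\|_{L^2L^2}\\
+\ep^2\|\nabla G\|_{L^2L^2}+\ep\Big(\int_0^T(1+\|\nabla\vu\|_{L^\infty})\|\nabla a\|^2\dt\Big)^{1/2}.
\end{multline*}
\end{Proposition}

\begin{proof}
We may take $W$ real. The continuity equation, and the temperature equation tested by $\ep^2\Delta\tau$, give
\[
\ep\|(\partial_ta,\partial_t\tau,\nabla^2\tau)\|_{L^2L^2}+\ep\|\nabla\tau\|_{L^\infty L^2}\le CB .
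\]
Test \eqref{ev} by $\ep^2\partial_t\vv$. The pressure term is $-\ep\ddt\int q\Div\vv+\ep\int\partial_tq\Div\vv$. Hence
\[
\ep\|\partial_t\vv\|_{L^2L^2}+\ep\|\nabla\vv\|_{L^\infty L^2}\le CB .
\]
Next, we perform the energy estimate with $b=\beta$ for $\ep\nabla_hW$, in the form \eqref{Ebeta}. The singular term is at most $C\ep\|\nabla W\|\|\nabla V\|$. In the terms containing $F_{\vv}$ and $F_\tau$ we move $\nabla_h$ onto $V$. The transport term is at most $C\ep^2\|\nabla\vu\|_{L^\infty}\|\nabla a\|^2$, by integration by parts and Friedrichs' commutator lemma. Thus
\[
\ep^2\|\nabla_hW\|^2_{L^\infty L^2}+\ep^2\|\nabla\nabla_hV\|^2_{L^2L^2}\le CB^2+CB\|\nabla_ha\|_{L^2L^2}.
\]
Since $\nabla_hq$ has zero mean, Ne\v cas' inequality and \eqref{ev} give
\[
\|\nabla_hq\|\le C\|\nabla\nabla_hq\|_{H^{-1}}\le C\big(\ep\|\partial_t\vv\|+\ep\|\nabla\nabla_h\vv\|+\|W\|+\ep\|F\|\big).
\]
Together, the last two inequalities bound $\ep\nabla_hW$ in $L^\infty L^2$, and $\nabla_ha$ and $\ep\nabla\nabla_hV$ in $L^2L^2$, by $CB$.

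Now differentiate the continuity equation in $z$, and eliminate $\partial_z^2v_3$ by the vertical component of \eqref{ev}. The result is
\[
\ep^2(\partial_t+\vu\cdot\nabla)\partial_za+\frac{rp_\vr}{\mu+\nu}\partial_za=-\ep^2\partial_z\vu\cdot\nabla a+H,\qquad \|H\|_{L^2L^2}\le CB .
\]
Testing by $\partial_za$ gives $\ep\|\partial_za\|_{L^\infty L^2}+\|\partial_za\|_{L^2L^2}\le CB$. The bound on $\ep\partial_z^2\vv$ is then read off from \eqref{ev}.
\end{proof}

\subsection{Conclusion, uniform local existence}\label{Bc}

Let $N>0$, and let $W$ be a strong solution with $A=\|W\|_{X(0,T)}\le\delta_0\ep^{-1/2}$. The function $Z^IW$ solves \eqref{sys} with right-hand side $Z^IF-[Z^I,\ep^{-1}L-\cA]W$. Its first component has the form required in Proposition \ref{PB}, with
\[
G=-G^I-\ep^{-1}[Z^I,\Div(r\,\cdot)]\vv .
\]
If $I_3=0$, the linear commutators vanish. We then combine Propositions \ref{PA} and \ref{PB}, fixing $\delta$ so small that $\delta[Z^IW]_T$ is absorbed.

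If $I_3>0$, only Proposition \ref{PB} is needed. Indeed, $\omega\le\ep$ and $|\partial_z\omega|\le C$, so
\[
\|Z^IW\|_{L^\infty L^2}+\|\nabla Z^IV\|_{L^2L^2}\le C\sum_{J<I}[Z^JW]_T .
\]
By \eqref{comm}, the contributions of the linear commutators to $\ep\|F\|_{L^2L^2}$ and $\ep^2\|\nabla G\|_{L^2L^2}$ are bounded by the same sum. Induction on $I_3$ and Lemma \ref{Lnl} give, for $T\le T_\delta$,
\begin{equation}\label{apr}
A\le C_0\|W_0\|_Y+C_0(T^{1/4}+\ep^{1/4})(\iota+A+A^2),
\end{equation}
where we may assume $C_0\ge1$.

\begin{Proposition}\label{PC}
Let $N>0$. For each $R$ there are $T_R,\ep_R>0$ with the following property. If $\ep\le\ep_R$, admissible data with $\|W_0\|_Y\le R$, posed at any time, generate a strong solution for a time $T_R$ (or until the column ends). Its $X$-norm is at most $2C_0(\|W_0\|_Y+\iota)$.
\end{Proposition}

\begin{proof}
Put $A_0=2C_0(R+1)$. Suppose that the solution exists up to some time $t<T_R$, possibly $t=0$, with norm at most $A_0$. Lemma \ref{Lloc} extends it by a time $T'(\ep,A_0)$, with norm at most $(K+1)A_0$. If $T_R$ and $\ep_R$ are small in terms of $A_0$, then \eqref{apr} improves this bound to $2C_0(\|W_0\|_Y+\iota)\le A_0$. Finitely many repetitions reach $T_R$.
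\end{proof}

\section{Convergence to the target system}\label{C}

In this section $N>0$. We write $\av f$ for the average of $f$ over $\TT$, and $\mathbb PW=(\av a,[\mathbb P_h\vv_h,0],\av\tau)$.

\subsection{Damping of the waves}

On the Fourier mode $k$, and for $\zeta\ne0$, the equation $(\zeta+L)W=0$ is equivalent to $\sigma=-Nv_3/\zeta$, $\vv_h=-ikq/(r\zeta)$ and
\begin{equation}\label{ode}
\partial_zq=-\frac g{c^2}q-\Big(r\zeta+\frac{gr^2\alpha N}\zeta\Big)v_3,\qquad
\partial_zv_3=\frac g{c^2}v_3-\Big(\frac\zeta{rc^2}+\frac{|k|^2}{r\zeta}\Big)q .
\end{equation}

\begin{Lemma}\label{Lobs}
Put $\mathfrak p_t(W)=\|W-\mathbb PW\|^2+\|L(t)W\|^2_{H^{-1}}$. For each $\delta>0$ there is $C_\delta$ such that
\[
\mathfrak p_t(W)\le\delta\|W\|_{H^1}^2+C_\delta\|(\zeta+L(t))W\|^2_{H^{-1}}
\]
for all $t\in[0,T]$, all $\zeta\in i\mathbb R$ and all $W\in H^1(\Omega)$ with $V|_{\partial\Omega}=0$.
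\end{Lemma}

\begin{proof}
Otherwise there are $t_n\to t$, $\zeta_n$ and $W_n$, bounded in $H^1$, such that $\mathfrak p_{t_n}(W_n)=1$ and $(\zeta_n+L(t_n))W_n\to0$ in $H^{-1}$. Along a subsequence, $W_n\to W$ in $L^2$, with $\mathfrak p_t(W)=1$ and $V|_{\partial\Omega}=0$. If $|\zeta_n|\to\infty$, then $W=0$. So we may assume $\zeta_n\to\zeta$ and $(\zeta+L(t))W=0$.

If $\zeta\ne0$, then $v_3=\sigma=\tau=0$ at $z=0$, and $q=0$ there by \eqref{thermo}. Every mode solves \eqref{ode} with zero Cauchy data, so $W=0$. If $\zeta=0$, then $Nv_3=0$, $\Div\vv=0$ and $\nabla q=-ga\ve$, so $W=\mathbb PW$. In all cases $\mathfrak p_t(W)=0$, a contradiction.
\end{proof}

Let $\ep_n\to0$, and let $W_n$ be strong solutions with admissible data that are bounded in $X(0,T_1)$ for some $T_1\le T$. By Lemma \ref{Lnl},
\[
\ep_n\partial_tW_n+L(t)W_n\to0\quad\text{in }L^2(0,T_1;H^{-1}).
\]
Let $\phi\in C_c^\infty(0,T_1)$ be supported in an interval of length $l$ containing $t_*$. There $L(t)-L(t_*)$ has norm $O(l)$ from $L^2$ to $H^{-1}$. We apply Lemma \ref{Lobs} at $t_*$ to the Fourier transform in time of $\phi W_n$. Plancherel's theorem gives
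\[
\int\phi^2\mathfrak p_t(W_n)\dt\le C\big(\delta+(1+C_\delta)l^2\big)\int\phi^2\|W_n\|_{H^1}^2\dt+o(1).
\]
Sum over finitely many such cut-offs, with $\sum\phi^2\le1$ and equality on $[l,T_1-l]$. The two end intervals contribute $O(l)$, by the bound in $L^\infty L^2$. Letting $n\to\infty$, $l\to0$ and $\delta\to0$ in this order, we obtain
\begin{equation}\label{damp}
W_n-\mathbb PW_n\to0\ \text{ in }L^2L^2,\qquad LW_n\to0\ \text{ in }L^2H^{-1}.
\end{equation}

\subsection{Identification of the limit}\label{Ci}

Define $\xi_n$ and $\eta_n$ by \eqref{xi}, applied to $(\av{a_n},\av{\tau_n})$. The continuity equation gives
\[
\partial_t(r\xi_n)=\ep_n^{-1}r\av{v_{n,3}}+\av{a_nu_{n,3}}.
\]
By \eqref{es}, the equation for $\eta_n$ therefore contains no singular term. The same is true of $\mathbb P_h\vv_{n,h}$, since $r$ is independent of $x_h$. Both quantities are bounded in $L^2H^1\cap L^\infty L^2$, and their time derivatives are bounded in $L^{4/3}H^{-1}$ by Lemma \ref{Lnl}. By the Aubin--Lions lemma, a subsequence converges in $L^2L^2\cap C([0,T_1];H^{-1})$.

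By \eqref{damp}, $\partial_z\av{q_n}+g\av{a_n}\to0$ in $L^2H^{-1}$. So the relations \eqref{rec} hold up to errors tending to zero in $L^2L^2$, and $(\av{a_n},\av{\tau_n})$ converges as well. Thus
\begin{equation}\label{strong}
W_n\to W=(a,[\vU,0],\tau)\ \text{ in }L^2L^2,\qquad \nabla_h(a,\tau)=0,\quad \Div_h\vU=0,\quad \partial_zq=-ga .
\end{equation}

In \eqref{types}, the coefficients converge uniformly by \eqref{nl3}. Moreover, $\nabla W_n\to\nabla W$ and $\ep_n\nabla^2V_n\to0$ weakly in $L^2L^2$. Hence $F(W_n)$ converges in distributions to $F(W)$ evaluated at $\ep=0$.

At $\ep=0$, the quadratic terms in $F_a$ and $F_\tau$ are $\Div(a\vv)$, $\vv\cdot\nabla\tau$ and multiples of $(a,\tau)\Div\vv$. Those in the horizontal part of $F_{\vv}$ are $\vv\cdot\nabla\vv_h$ and multiples of $(a,\tau)\nabla_h(a,\tau)$. For $W$ as in \eqref{strong}, all of them vanish except $\vU\cdot\nabla_h\vU$. The terms of order zero in $W$ survive only in the vertical momentum equation. It follows that $\vU$ solves \eqref{maj} and $\eta$ solves \eqref{lcol}. Their initial data are the weak limits of $\mathbb P_h\vv_{n,h}(0)$ and $\eta_n(0)$.

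Interpolating between \eqref{strong} and the bound in $X$, we see that the horizontal derivatives of order at most three converge in $L^2L^2$. All other terms of the $Y$-norm tend to zero in $L^2(0,T_1)$, because they carry a factor $\ep_n$ or $\omega\le\ep_n$. Along a further subsequence,
\begin{equation}\label{ae}
\limsup_{n\to\infty}\|W_n(t)\|_Y\le C\big(\|\vU(t)\|_\cH+\|\eta(t)\|\big)\quad\text{for a.a. }t\in(0,T_1),
\end{equation}
where $C$ depends only on the column.

\subsection{Existence on the whole time interval}

Let $\ep_n\to0$ and $\|W_n(0)\|_Y\le R$. By Proposition \ref{Pmaj} and Lemma \ref{Lcol}, the right-hand side of \eqref{ae} is less than some $R_1\ge R$ that depends only on $R$ and the column.

By Proposition \ref{PC}, the solutions exist and are bounded in $X(0,T_1)$ with $T_1=\min\{T_{R_1},T\}$. If $T_1<T$, we use \eqref{ae} to find a subsequence and a time $t\in(T_1-\frac12T_{R_1},T_1)$ with $\|W_n(t)\|_Y\le R_1$. Restarting at $t$ increases $T_1$ by at least $\frac12T_{R_1}$, or up to $T$. After finitely many steps, a subsequence exists on $[0,T]$ and is bounded in $X(0,T)$. As the sequence was arbitrary, the first assertion of Theorem \ref{T1} follows.

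\subsection{Uniform convergence in time}

Since $\vU$ is unique, it suffices to prove \eqref{conv} along subsequences. The limit $W$ in \eqref{strong} belongs to $C([0,T];L^2)$. So we have to show that $W_n(t_n)\to W(t_*)$ in $L^2$ whenever $t_n\to t_*>0$.

Given $\theta>0$, choose a smooth $\widetilde W$ such that
\[
L(t)\widetilde W(t)=0\ \text{ for all }t,\qquad \widetilde V|_{\partial\Omega}=0,\qquad \|\widetilde W(t_*)-W(t_*)\|<\theta .
\]
To do so, approximate $\vU(t_*)$ and $\tau(t_*)$ by smooth functions vanishing near the plates, and solve the hydrostatic equation for $\widetilde a(t)$.

Take $t<t_*$ with $W_n(t)\to W(t)$, which holds for a.a.~$t$ along a subsequence. On $(t,t_n)$, the difference $W_n-\widetilde W$ solves \eqref{sys} with a right-hand side of norm at most $C_\theta(t_n-t)^{1/4}$ in $L^1L^2$. Apply Proposition \ref{PA}, let $n\to\infty$, and then let $t\uparrow t_*$. This gives
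\[
\limsup_{n\to\infty}\|W_n(t_n)-W(t_*)\|\le(1+C_\delta)\theta+C\delta ,
\]
where $C$ is independent of $\theta$ and $\delta$. We let $\theta\to0$ and then $\delta\to0$. For well-prepared data, the same argument applies to $t_*=0$, with $t=0$.

This completes the proof of Theorem \ref{T1}.

\section{Global existence for the NSF system}\label{G}

Consider a conduction state as in Theorem \ref{T2}, so that $\iota=0$, and fix $R$. For any $T$, Theorem \ref{T1} provides a solution on $[0,T]$ when $\ep$ is small. Iterating Proposition \ref{PC} along this solution, we get the homogeneous bound
\begin{equation}\label{hom}
\|W\|_{X(0,T)}\le C(R,T)\|W_0\|_Y .
\end{equation}
We claim that there is $T_1=T_1(R)\ge1$ such that, for small $\ep$, every solution with admissible data $\|W_0\|_Y\le R$ satisfies
\begin{equation}\label{half}
\|W(t)\|_Y\le\tfrac12\|W_0\|_Y\quad\text{for some }t\in[T_1,T_1+1].
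\end{equation}

Suppose that \eqref{half} fails for a given $T_1$, along a sequence $\ep_n\to0$ with solutions $W_n$. Put $m_n=\|W_n(0)\|_Y$. Then $m_n>0$, and we may assume $m_n\to m\in[0,R]$. By \eqref{hom}, the functions $W_n/m_n$ are bounded in $X(0,T_1+1)$. They solve the same system, with the quadratic terms in \eqref{types} multiplied by $m_n$. The arguments leading to \eqref{ae} apply unchanged.

In the limit, $\eta$ solves \eqref{lcol}, and $\vU$ solves \eqref{maj} with the convective term multiplied by $m$. The initial data of both are bounded by a fixed constant. Proposition \ref{Pmaj}, applied to $m\vU$ if $m>0$ and in its linear version if $m=0$, and Lemma \ref{Lcol} give
\[
\limsup_{n\to\infty}m_n^{-1}\|W_n(t)\|_Y\le C(R)e^{-t/C}\quad\text{for a.a. }t\in(0,T_1+1).
\]
The constants do not depend on $T_1$. For $T_1$ large this contradicts our assumption, and \eqref{half} is established.

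The state at the time given by \eqref{half} is again admissible and has norm at most $R$. Repeating the argument with the same $\ep$ and using \eqref{hom}, we obtain global existence and exponential decay. Both $\vu_\ep$ and $\vU$ decay uniformly in $\ep$, so \eqref{conv} extends to $T=\infty$.

This completes the proof of Theorem \ref{T2}.

\section{Instability}\label{I}

Consider a conduction state with $N<0$ somewhere, and fix $k\in\pi\mathbb Z^2\setminus\{0\}$.

\subsection{An approximate growing mode}

We minimize
\[
\int_\Omega\Big(rc^2\Big|\Div\vv-\frac g{c^2}v_3\Big|^2+gr^2\alpha N|v_3|^2\Big)
\]
over fields of mode $k$ with $\vv_h\in L^2$, $v_3\in H^1_0$ and $\int r|\vv|^2=1$. Take $v_3$ supported in $\{N<0\}$, and choose $\vv_h$ so that the first term vanishes. This shows that the infimum is a negative number $-\lambda_*^2$, with $\lambda_*>0$. It is attained, since $v_3$ is bounded in $H_0^1$ along a minimizing sequence. For a minimizer, put
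\[
q=-\lambda_*^{-1}(rc^2\Div\vv-grv_3),\qquad \sigma=-\lambda_*^{-1}Nv_3 .
\]
The Euler--Lagrange equation says that the corresponding $W_*$ solves $(\lambda_*+L)W_*=0$. By \eqref{ode}, $W_*$ is smooth and $v_{*,3}\not\equiv0$.

Multiply $\vv_{*,h}$ and $\tau_*$ by a cut-off that vanishes near the plates and equals one at distance $\sqrt\ep$ from them. Keep $v_{*,3}$ and $q_*$ unchanged, adjusting the density accordingly. Call the result $W^\ep$. No derivative of the cut-off appears in $LW^\ep$, while $\|\nabla^2V^\ep\|\le C\ep^{-3/4}$. Hence $\re W^\ep$ is admissible, and
\begin{equation}\label{quasi}
\|W^\ep\|_Y\le C,\qquad v_3^\ep=v_{*,3},\qquad \|(\lambda_*+L-\ep\cA)W^\ep\|+\ep\|V^\ep\|_{H^1}\le C\ep^{1/4}.
\end{equation}

\subsection{The unstable eigenvalue}

The linearized NSF operator is $\cL_\ep=-\ep^{-1}L+\cA+\cA_1$, where $\cA_1$ is of first order, acts on $V$ only and has zero density component. For $\re\zeta>0$, consider
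\begin{equation}\label{res}
(\zeta-\ep\cL_\ep)W=f,\qquad a\in L^2,\quad V\in H^1_0,
\end{equation}
on a single Fourier mode. Eliminating $a=(f_a-\Div(r\vv))/\zeta$, we obtain an elliptic system for $V$ that satisfies G\aa rding's inequality. So the Fredholm alternative holds, and solutions are smooth if $f$ is. The computation leading to \eqref{en}, with $b=\beta$, gives
\begin{equation}\label{resb}
\re\zeta\,\|W\|^2+\ep\|\nabla V\|^2\le C\|W\|\big(\|v_3\|+\ep\|W\|+\|f\|\big).
\end{equation}

Return to the fixed mode $k$. The numbers $\zeta$ with $\re\zeta>0$ for which \eqref{ode} has a non-trivial solution with $v_3\in H_0^1$ are the zeros of a holomorphic function. There are none with large real part, by \eqref{resb} with $\ep=0$. Hence they are isolated. Choose a circle $\Gamma$ about $\lambda_*$, of radius less than $\lambda_*/2$, that avoids them.

We claim that $\|W\|\le C\|f\|$ in \eqref{res}, uniformly for $\zeta\in\Gamma$ and small $\ep$. Otherwise there are $\ep_n\to0$, $\zeta_n\to\zeta\in\Gamma$, $f_n\to0$ and solutions with $\|W_n\|=1$. The continuity equation bounds $v_{n,3}$ in $H_0^1$. A weak limit $W$ solves $(\zeta+L)W=0$ with $v_3\in H^1_0$, so it vanishes. Then $v_{n,3}\to0$ in $L^2$, which contradicts \eqref{resb}.

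If $\ep\cL_\ep$ had no eigenvalue inside $\Gamma$, the maximum principle for its resolvent would give the same bound at $\zeta=\lambda_*$. For small $\ep$ this contradicts \eqref{quasi}. Part (i) of Theorem \ref{T3} follows.

\subsection{Nonlinear instability}

We fix a small $\ep$ and follow Grenier's method \cite{Gre}. By \eqref{resb}, the real parts of the eigenvalues of $\cL_\ep$, over all modes, have a finite supremum. It is positive by (i). Choose an eigenvalue $\lambda$ whose real part exceeds half of this supremum.

For $j+l\ge2$, the operator $j\lambda+l\bar\lambda-\cL_\ep$ is then invertible on each mode. Expanding $F$ by Taylor's formula, we find recursively, for any $n$, a real approximate solution
\[
W^{\rm app}=\sum_{1\le j+l\le n}\delta^{j+l}e^{(j\lambda+l\bar\lambda)t}W_{jl}.
\]
Here $W_{10}=\overline{W_{01}}$ is an eigenfunction. Each $W_{jl}$ is smooth, has finitely many modes, and satisfies the boundary and mass conditions. Put $\theta(t)=\delta e^{t\re\lambda}$. While $\theta(t)$ is small in terms of $n$, we have $\|W^{\rm app}\|_{H^5}\le1$, and the residual is $O(\theta^{n+1})$.

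Suppose that the solution $W$ with data $W^{\rm app}(0)$ stays in the ball $\|W\|_Y\le1$. By Lemma \ref{Lloc}, it is global and uniformly bounded in $X$ on intervals of unit length. Thus \eqref{diff} yields an exponential growth rate $C_1$ for $\|W-W^{\rm app}\|$ that does not depend on $n$ or $\delta$. If $(n+1)\re\lambda>C_1$, we get $\|W-W^{\rm app}\|\le C_n\theta^{n+1}$. Consequently,
\[
\|W(t)\|\ge C^{-1}\theta(t)-C_n\theta(t)^2 .
\]
When $\theta(t)$ reaches a suitable small value, the right-hand side exceeds some $\delta_\ep\in(0,1)$ independent of $\delta$. Since $\delta$ is arbitrary, part (ii) follows.

\subsection{Failure of the singular limit}

On an interval of length at most $\ep$, inequality \eqref{en} with $b=\beta$ and Gr\"onwall's lemma give
\begin{equation}\label{short}
\|W\|_{L^\infty L^2}+\|\nabla V\|_{L^2L^2}\le C\big(\|W_0\|+\|F\|_{L^1L^2}\big),
\end{equation}
whatever the sign of $N$. This replaces Proposition \ref{PA} in Section \ref{Bc}, so \eqref{apr} holds for $T\le\ep$. Arguing as for Proposition \ref{PC}, we see that a solution with $\|W(t)\|_Y\le\ep^{-1/8}$ extends to $[t,t+\ep]$, with $X$-norm at most $2C_0\|W(t)\|_Y$.

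Take the data $\ep^{\gamma_1}\re W^\ep$, where $\gamma_1>0$, and put
\[
n=\lfloor\gamma_2|\log\ep|\rfloor,\qquad t_\ep=n\ep .
\]
If $\gamma_2>0$ is small, the solution exists on $[0,t_\ep]$, with $X$-norm at most $C(2C_0)^n\le\ep^{-1/8}$ on each step. The difference
\[
D=W-\ep^{\gamma_1}e^{\lambda_*t/\ep}\re W^\ep
\]
solves \eqref{sys} with zero data. By \eqref{nl1} and \eqref{quasi}, its right-hand side has norm at most $\ep^{1/4}C^n$ in $L^1L^2$ on each step. Iterating \eqref{short}, we get $\|D(t_\ep)\|\le\ep^{1/4}C_2^n$, where $C_2$ is independent of $\gamma_1$ and $\gamma_2$. Fix $\gamma_2$ so small that this tends to zero, and set $\gamma_1=\lambda_*\gamma_2/3$. Then
\[
\|v_3(t_\ep)\|\ge C^{-1}\ep^{\gamma_1}e^{\lambda_*n}-o(1)\ge C^{-1}\ep^{-2\gamma_1}.
\]
Any $0<\gamma<\min\{\gamma_1,\lambda_*/2\}$ now serves in both (i) and (iii).

This completes the proof of Theorem \ref{T3}.

\end{document}
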